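\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Bounded geodesics in moduli spaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\df}{\,\stackrel{\mathrm{def}}{=}\,}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

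\begin{abstract}
Every Teichm\"uller disc in genus $g$ contains geodesic rays along which the hyperbolic systole is eventually at least $c/(g\log g)$. For smaller $\vre$, the rays which are eventually $\vre$-thick have Hausdorff dimension at least $1-Cg\vre$. The constants are absolute, and the corresponding bound for entire rays is optimal up to the logarithm. For typical discs we remove the logarithm, by showing that bounded trajectories have full dimension in almost every orbit of \emph{any} continuous ergodic probability-preserving action of $\SL(2,\R)$, with a universal estimate. Neither proof uses nondivergence of horocycles or a rate of mixing. We apply the results to rational billiards.
\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of genus $g$ with $n$ punctures and complexity
$$\xi\df 3g-3+n\ge1 .$$
The group $G\df\SL(2,\R)$ acts on the moduli space $\QQ$ of unit-area quadratic differentials on $S$. We write
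$$
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
$$
so that $\{g_tr_\theta q:t\ge0\}$ is the geodesic ray in direction $\theta$ in the Teichm\"uller disc of $q$. Let $\sys(q)$ be the length of the shortest simple closed geodesic for the hyperbolic metric underlying $q$. A ray is bounded exactly when $\sys$ is bounded below along it.

Kleinbock and Weiss \cite{KW} proved that in every disc the bounded directions form a {\em thick} set, that is, one of Hausdorff dimension $1$ in every interval. Chaika, Cheung and Masur \cite{CCM} proved that this set is absolute winning. These theorems do not say how far into the cusp a ray is forced to go. Both rest on the method of Kerckhoff, Masur and Smillie \cite{KMS}, an induction on complexes of saddle connections in which the losses are compounded at each of roughly $\xi$ steps. We know of no earlier bound which is polynomial in the genus.

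We show that the loss is essentially linear. Throughout the paper, $C$ denotes a sufficiently large {\em absolute} constant.

\begin{thm}\label{thm: main}
For every $S$, every $q\in\QQ$ and every $0<\vre\le (C\xi\log 2\xi)^{-1}$, the set
$$\{\theta:\sys(g_tr_\theta q)\ge\vre\text{ for all large }t\}$$
has Hausdorff dimension at least $1-C\xi\vre$ in every interval.
\end{thm}

We deduce this from a statement about flat lengths. Let $\ell(\gamma,q)$ be the flat length of a homotopy class $\gamma$ of closed curves, and let $i(\cdot,\cdot)$ be the geometric intersection number. Define the {\em isolation} of an essential simple closed curve $\gamma$, and of $q$, by
$$
I(\gamma,q)\df\frac{\min\{\ell(\delta,q): i(\gamma,\delta)>0\}}{\ell(\gamma,q)},
\qquad
I(q)\df\max\Big(1,\ \sup_\gamma I(\gamma,q)\Big).
$$
The closed curve $\delta$ need not be simple. The number $I(q)$ is finite, and it controls the position of $q$ in moduli space:

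\begin{prop}\label{prop: compare}
Let $q\in\QQ$.
\begin{itemize}
\item[(i)] $\sys(q)\ge 1/(I(q)+2\xi)$.
\item[(ii)] If all singularities of $q$ are punctures, then every saddle connection has length at least $\frac12\big(3I(q)\big)^{-\xi}$.
\end{itemize}
\end{prop}

\begin{thm}\label{thm: precise}
Let $q\in\QQ$ and $M\ge C\xi\log2\xi$. Each of the following sets has Hausdorff dimension at least $1-C\xi/M$:
\begin{itemize}
\item[(i)] the set of $s\in[0,1]$ such that $I(g_th_sq)$ is at most $M\,I(q)$ for all $t\ge0$, and at most $M$ for all large $t$;
\item[(ii)] the set of $\theta$ such that $I(g_tr_\theta q)\le M\,I(q)$ for all $t\ge0$;
\item[(iii)] the set of $\theta$ in any given interval such that $I(g_tr_\theta q)\le M$ for all large $t$.
\end{itemize}
\end{thm}

Theorem \ref{thm: main} follows from part (iii) with $M=1/(2\vre)$ and Proposition \ref{prop: compare}(i). If we first puncture $S$ at the singularities and use Proposition \ref{prop: compare}(ii), we recover the thickness of directions bounded in a stratum \cite{KW}, now with explicit compact sets.

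A loss which is linear in the genus cannot be avoided in part (ii), even when the starting point is uniformly thick.

\begin{thm}\label{thm: example}
For every $g\ge2$ there is a closed translation surface $q$ of genus $g$, with $I(q)\le C$ and $\sys(q)\ge1/C$, such that for $t=\log g$ and {\em every} $\theta$,
$$I(g_tr_\theta q)\ge g/5\qquad\text{and}\qquad \sys(g_tr_\theta q)\le 16/g .$$
\end{thm}

For typical discs we can say more, for a reason which has nothing to do with surfaces. Let $\BB\df\{A\in G:\|A\|\le100\}$, where $\|\cdot\|$ is the operator norm.

\begin{thm}\label{thm: universal}
Let $G$ have a Borel action on a standard Borel space $X$, preserving a probability measure $\mu$. Let $E\subset X$, and let $E^+$ be a rotation-invariant Borel set containing $\BB E$.
\begin{itemize}
\item[(i)] Let $0<\delta<1$. For all $x$ outside a set of measure at most $30\mu(E^+)/\delta$, the set $\{\theta:g_tr_\theta x\notin E\text{ for all }t\ge0\}$ has Hausdorff dimension at least $1-\delta$.
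\item[(ii)] If $\mu$ is ergodic, then for almost every $x$ the set $\{\theta:g_tr_\theta x\notin E\text{ for all large }t\}$ has Hausdorff dimension at least $1-30\mu(E^+)$ in every interval.
\end{itemize}
In particular, if $X$ is Polish, the action is continuous and $\mu$ is ergodic, then for almost every $x$ the set of $\theta$ for which $\{g_tr_\theta x:t\ge0\}$ is precompact is thick.
\end{thm}

No spectral gap is assumed, and the constant does not depend on the action. The theorem therefore applies to all invariant measures in all genera at once. For an ergodic $G$-invariant probability measure $\mu$ on $\QQ$, let $c(\mu)$ be its Siegel--Veech constant, normalized so that the mean number of saddle connections of length at most $R$ is $c(\mu)R^2$; see \cite{Ve,EM}.

\begin{cor}\label{cor: typical}
Let $\mu$ be an ergodic $G$-invariant probability measure on $\QQ$. For $\mu$-almost every $q$, every $\vre>0$ and every interval of directions:
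\begin{itemize}
\item[(i)] the rays along which eventually $\sys\ge\vre$ have Hausdorff dimension at least $1-C\xi\vre$;
\item[(ii)] the rays along which eventually no saddle connection is shorter than $\vre$ have Hausdorff dimension at least $1-C\,c(\mu)\,\vre^2$.
\end{itemize}
\end{cor}

Thus the logarithm disappears for typical discs. For the Masur--Veech measure on the principal stratum of abelian differentials, $c(\mu)=O(g^2)$. Indeed, each pair of distinct zeros contributes $O(1)$ by \cite{Ag}, while closed saddle connections bound cylinders and contribute $O(g)$ by \cite{Ag,Vo}. So a typical disc in that stratum contains rays whose shortest saddle connection is eventually at least $1/(Cg)$.

\medskip

We turn to billiards. Let $\PP$ be a simple polygon with $k$ sides whose angles are multiples of $\pi/N$, and put $\nu\df kN$. Let $b^\theta_t$ be the billiard flow in direction $\theta$, viewed on the translation surface obtained by unfolding $\PP$, and let $d$ be the flat metric on that surface. Periodic trajectories sweep out maximal cylinders, each of which has a length $L$ and a width $w$.

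\begin{cor}\label{cor: billiards}
Let $M\ge C\nu\log\nu$. The directions $\theta$ with the following two properties have Hausdorff dimension at least $1-C\nu/M$ in every interval:
\begin{itemize}
\item[(i)] all but finitely many cylinders make an angle of at least $w/(2ML)$ with $\theta$;
\item[(ii)] $\liminf_{t\to\infty}t\cdot d(p,b_t^\theta p)\ge M^{-C\nu}\area(\PP)$ for every $p$ with an infinite forward trajectory.
\end{itemize}
\end{cor}

For the square, (i) says that the partial quotients of the slope are eventually $O(M)$. Part (ii) makes \cite[Corollary 3]{KW} effective.

\medskip

Three things are left open. A factor $\log\xi$ separates Theorem \ref{thm: precise}(ii) from Theorem \ref{thm: example}. The example concerns entire rays, and does not show that Theorem \ref{thm: main} is optimal for their tails. Finally, for an arbitrary disc our bound on saddle connections is only exponential. A polynomial one seems close to Dozier's question \cite[\S5]{Do} on the growth of Siegel--Veech constants with the genus.

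\medskip

Bounded trajectories were constructed from mixing by Kleinbock and Margulis \cite{KM}, and from the nondivergence theorem of Minsky and Weiss \cite{MW} in \cite{KW}. Our Cantor set has the same general shape. The new point is to follow the ratio $I(\gamma,\cdot)$ instead of a length. At most $\xi$ curves are isolated at any one time, and a curve which is being stretched at the maximal rate cannot become much more isolated, since nothing grows faster. No induction on complexes is needed. Comparing a curve with the flat collar around it goes back to Minsky \cite{Min} and Rafi \cite{Ra}. The weights in Claim \ref{claim: cantor} are those of Miller \cite{Mil}, and the logarithm has the same origin as in Peres and Schlag \cite{PS}.

The closest predecessor of Theorem \ref{thm: universal} is due to Benjamini, Jonasson, Schramm and Tykesson \cite{BJST}. Building on \cite{Ha,BLPS}, they showed that an invariant random closed subset of the hyperbolic plane contains a line with positive probability, provided it is likely enough to contain a given unit ball. Dimensions were computed under independence and positive correlation assumptions in \cite{BJST,Th}. We need no such assumptions. We use long geodesic segments as the edges of a graph, together with the familiar fact that a graph of large average degree has a subgraph of large minimal degree.

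\section{Terminology}

A quadratic differential $q$ gives the filled-in surface a flat metric, with cone angle $(k+2)\pi$ at a point of order $k$. Here $k\ge-1$ at punctures and $k\ge1$ at the other singularities. We count all punctures as singularities. The orders add up to $4g-4$, so at most $4g-4+n$ singularities are not punctures. Hence the sum $\Theta$ of all the cone angles satisfies
\begin{equation}\label{eq: angle}
\Theta\le\pi(4g-4)+2\pi(4g-4+2n)=4\pi\xi .
\end{equation}
A {\em saddle connection} is a straight segment between singularities with none in its interior.

A closed curve is {\em essential} if it cannot be homotoped to a point or into a puncture. When speaking of individual curves we fix a marking of $q$, and use it along the whole $G$-orbit. The infimum $\ell(\gamma,q)$ of the lengths of curves in an essential class $\gamma$ is attained by a {\em geodesic representative}. This is a closed straight line or a finite concatenation of saddle connections. It is a uniform limit of curves in the class, and it remains geodesic for every $Aq$, $A\in G$; see \cite[\S2]{DLR}. Lengths form a closed discrete subset of $\R$, so the minimum defining $I(\gamma,q)$ exists.

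If $v_j=(x_j,y_j)$ are the holonomy vectors of the segments of the geodesic representative, we put
$$x(\gamma,q)\df\sum_j|x_j|,\qquad y(\gamma,q)\df\sum_j|y_j| .$$
We have $\ell(\gamma,Aq)=\sum_j\|Av_j\|$. Since $\|A^{-1}\|=\|A\|$, it follows that
\begin{equation}\label{eq: lipschitz}
\|A\|^{-2}I(\gamma,q)\le I(\gamma,Aq)\le\|A\|^2I(\gamma,q).
\end{equation}

Call $\gamma$ {\em isolated} if $I(\gamma,q)>1$. Two isolated curves cannot cross, since each would be longer than the other. There are at most $\xi$ distinct pairwise disjoint essential simple closed curves, so
\begin{equation}\label{eq: few}
\#\{\gamma:I(\gamma,q)>1\}\le\xi .
\end{equation}

The {\em extremal length} $\Ext(\gamma)$ is the supremum, over conformal Borel metrics, of the squared length of the class $\gamma$ divided by the area. By Maskit \cite{Ma}, the hyperbolic length $l$ of a simple curve $\gamma$ satisfies $l/\pi\le\Ext(\gamma)\le\frac l2e^{l/2}$. In particular
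\begin{equation}\label{eq: maskit}
\min\big(1,\Ext(\gamma)\big)\le l\le\pi\Ext(\gamma).
\end{equation}
The {\em modulus} of a flat cylinder is its area divided by the square of its circumference. A curve crossing the core $\gamma$ of a cylinder of modulus $m$ must traverse the cylinder. Thus, using also the standard bound on extremal length,
\begin{equation}\label{eq: cylinder}
I(\gamma,q)\ge m\qquad\text{and}\qquad\Ext(\gamma)\le1/m .
\end{equation}

\section{From isolated curves to bounded geodesics}

{\bf Proof of Proposition \ref{prop: compare}.}
For (i), fix an essential simple curve $\gamma$ and write $\ell=\ell(\gamma,q)$. Let $\delta^*$ be the geodesic representative of a shortest curve crossing $\gamma$. Its length $D$ is at most $I(q)\ell$. Let $U$ be the neighborhood of $\delta^*$ of radius $r=\ell/2$.

Every curve homotopic to $\gamma$ meets $\delta^*$. Either it stays in $U$, or it contains two arcs from $\delta^*$ to $\partial U$. In both cases it has length at least $\ell$ inside $U$.

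To estimate the area of $U$, follow a shortest path from a point of $U$ to $\delta^*$. The path is straight until it either hits a singularity or meets a segment of $\delta^*$ at a right angle. Points of the first kind fill an area of at most $\Theta r^2/2$, and points of the second kind at most $2rD$. Using the flat metric restricted to $U$, and \eqref{eq: angle}, we get
$$\frac1{\Ext(\gamma)}\le\frac{\area(U)}{\ell^2}\le I(q)+\frac\Theta8\le I(q)+2\xi .$$
Now apply \eqref{eq: maskit}.

For (ii), take a saddle connection of length $\lambda$. Some boundary component $\gamma$ of a regular neighborhood of it is essential, since otherwise $S$ would be a sphere with at most three punctures. Clearly $\ell(\gamma,q)\le2\lambda$.

We build connected graphs $\Gamma_0\subset\Gamma_1\subset\cdots$ in $S$, starting with $\Gamma_0=\gamma$. Each is a union of smooth curves in general position. These curves are taken arbitrarily close to minimal length, and we suppress the resulting errors.

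Suppose that some component of $S\sm\Gamma_j$ is neither a disc nor a once-punctured disc. As $\Gamma_j$ is connected and contains an essential curve, a boundary curve $\beta_j$ of this component, pushed slightly inside it, is essential. It is homotopic to a path in $\Gamma_j$ using each edge at most twice. Hence there is a curve $\delta_j$ crossing $\beta_j$ whose length is at most $2I(q)$ times that of $\Gamma_j$. This curve must meet $\Gamma_j$. Put $\Gamma_{j+1}=\Gamma_j\cup\delta_j$.

For $j'>j$ the curve $\beta_{j'}$ misses $\Gamma_{j+1}$, so it crosses neither $\beta_j$ nor $\delta_j$. The $\beta_j$ are therefore distinct and pairwise disjoint, and the process stops after at most $\xi$ steps. The final graph has length $\Lambda\le2\lambda(3I(q))^\xi$, and it cuts $S$ into discs and once-punctured discs.

A nonpositively curved disc of perimeter $P$ has area at most $P^2/4\pi$; see \cite[\S2]{BZ}. Passing to the double cover branched at the puncture if there is one, we see that each of our regions has area at most $P^2/2\pi$. The perimeters add up to $2\Lambda$, so $1\le(2\Lambda)^2/2\pi$. Thus $\Lambda>1$, which proves (ii).
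\qed

\medskip

{\bf Proof of Theorem \ref{thm: precise}.}
The geometric input is that a given curve can become much more isolated only along a single short interval of directions.

\begin{claim}\label{claim: hole}
Let $\gamma$ be an essential simple curve, let $q'\in\QQ$ and let $0<a\le1/2$. There is a set $H\subset[0,1]$ of diameter at most $8a$ such that, for $u\in[0,1]\sm H$ and all $\tau\ge0$,
$$
\ell(\gamma,g_\tau h_uq')\ge ae^{\tau/2}\ell(\gamma,q')
\qquad\text{and}\qquad
I(\gamma,g_\tau h_uq')\le\frac2a\,I(\gamma,q').
$$
\end{claim}

Write $\ell=\ell(\gamma,q')$ and $y=y(\gamma,q')$, and let $H$ be the set of $u\in[0,1]$ for which
$$x(\gamma,h_uq')=\sum_j|x_j+uy_j|<a\ell .$$
Suppose $u,u'\in H$. Then $\ell\le\sum_j(|x_j|+|y_j|)\le a\ell+2y$, so $y\ge\ell/4$. Also $|u-u'|\,y\le2a\ell$. Hence $|u-u'|\le8a$.

For $u\notin H$ the first inequality holds because $g_\tau$ multiplies $x$ by $e^{\tau/2}$. On the other hand $\|g_\tau h_u\|\le2e^{\tau/2}$, so the shortest curve crossing $\gamma$ on $q'$ is stretched by at most this factor. This gives the second inequality and proves the claim.

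\medskip

The second input is combinatorial. Dyadic intervals are taken half-open.

\begin{claim}\label{claim: cantor}
Let $D,m\ge1$ be integers, and let $0<\sigma<1$ satisfy
\begin{equation}\label{eq: sigma}
D\,2^{-\sigma m}\le2^{1-\sigma}-1 .
\end{equation}
Suppose that every dyadic interval $J\subset[0,1)$ marks at most $D$ of its dyadic subintervals of length $2^{-m}|J|$. Then the set $Z$ of points of $[0,1)$ lying in no marked interval has Hausdorff dimension at least $\sigma$.
\end{claim}

Otherwise $Z$ is covered by a family $\mathcal U$ of dyadic intervals with $\sum_{U\in\mathcal U}|U|^\sigma<1$. Only countably many of the sequences obtained by repeatedly halving $[0,1)$ have empty intersection. After adding very short intervals to $\mathcal U$, we may assume that each of these sequences contains a member of $\mathcal U$.

For a dyadic interval $J$ put
$$w(J)\df\sum_F\big(|F|/|J|\big)^\sigma ,$$
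where $F$ runs over the subintervals of $J$ which belong to $\mathcal U$ or are marked by an interval strictly containing $J$. Then $w([0,1))<1$. If $w(J)<1$, then $J$ is not itself such an $F$, and by \eqref{eq: sigma} its two halves satisfy
$$w(J')+w(J'')\le2^\sigma\big(w(J)+D2^{-\sigma m}\big)<2 .$$
So we can keep halving in such a way that $w<1$ at every step. None of the intervals we obtain is marked or belongs to $\mathcal U$. Their intersection is a point of $Z$ which $\mathcal U$ does not cover. This contradiction proves the claim.

\medskip

We now prove (i). Let $m$ be the largest integer with $128\cdot2^m\le M$, and let $a=2^{-m}/8$. For a dyadic interval $J=[s_J,s_J+2^{-k})$ put
$$t_J\df k\log2,\qquad q_J\df g_{t_J}h_{s_J}q .$$
For $s=s_J+2^{-k}u\in J$ and $\tau\ge0$ we have
\begin{equation}\label{eq: renormalize}
g_{t_J+\tau}h_sq=g_\tau h_uq_J .
\end{equation}
When $\tau\le\log2$ we have $\|g_\tau h_u\|^2\le8$. So by \eqref{eq: lipschitz}, isolation on this surface is at most $8$ times isolation on $q_J$. This applies in particular to the surfaces attached to the two halves of $J$.

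Say that $\gamma$ is {\em born at} $J$ if it is isolated on $q_J$, and either $J=[0,1)$ or $\gamma$ is not isolated on the surface attached to the parent of $J$. In the first case $I(\gamma,q_J)\le I(q)$, and in the second $I(\gamma,q_J)\le8$.

For each $\gamma$ born at $J$, apply Claim \ref{claim: hole} with $q'=q_J$. The set $s_J+2^{-k}H$ meets at most two dyadic subintervals of $J$ of length $2^{-m}|J|$; let $J$ mark them. By \eqref{eq: few}, $J$ marks at most $D=2\xi$ intervals in all.

Put $\eta\df8\xi2^{-m}\le2048\,\xi/M$. Since $M\ge C\xi\log2\xi$, we have $m\ge2$ and $\eta m\le1$. Hence
$$D\,2^{-(1-\eta)m}\le\eta/2\le2^\eta-1 ,$$
and Claim \ref{claim: cantor} gives $\dim Z\ge1-\eta$.

It remains to check that every $s\in Z$ has the required properties. Suppose $I(\gamma,g_th_sq)>8$ for some $\gamma$ and some $t\ge0$. Then $\gamma$ is isolated on $q_{J'}$, where $J'$ is the dyadic interval containing $s$ with $t_{J'}\le t<t_{J'}+\log2$. So $\gamma$ was born at some $J\supset J'$. By \eqref{eq: renormalize} and Claim \ref{claim: hole},
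$$I(\gamma,g_th_sq)\le16\cdot2^m\,I(\gamma,q_J).$$
This is at most $M$ if $J\ne[0,1)$, and at most $M\,I(q)$ if $J=[0,1)$.

Only finitely many curves are born at $[0,1)$, and by Claim \ref{claim: hole} their lengths tend to infinity along the ray. But a very long curve is not isolated. Indeed, by Bers' theorem \cite[Ch.~5]{Bu}, Maskit's inequality and the bound $\ell^2\le\Ext$, every surface in $\QQ$ has a pants decomposition whose flat lengths are bounded in terms of $S$. Any longer simple curve crosses one of the pants curves. Hence $I(g_th_sq)\le M$ for all large $t$, and (i) is proved.

For (ii), let $-\pi/4\le\theta\le0$ and $s=-\tan\theta\in[0,1]$. Then
$$
g_tr_\theta=\begin{pmatrix}\cos\theta&0\\ e^{-t}\sin\theta&1/\cos\theta\end{pmatrix}g_th_s ,
$$
and for $t\ge0$ the first matrix on the right has squared norm at most $3$. So $I(g_tr_\theta q)\le3I(g_th_sq)$. As $\theta\mapsto s$ is bi-Lipschitz, (ii) follows from (i) with $M/3$ in place of $M$.

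For (iii), rotate $q$ so that $0$ is interior to the given interval. Apply (i) to $g_Tq$ with $T$ large, note that $g_th_sg_T=g_{t+T}h_{e^{-T}s}$, and pass from $s$ to $\theta$ in the same way.
\qed

\medskip

{\bf Proof of Theorem \ref{thm: example}.}
All the quantities involved are invariant under scaling, so we do not normalize the area. For $j=1,\dots,g$ let
$$T_j\df\C\big/e^{\pi ij/g}(\Z+i\Z).$$
For $j<g$, slit $T_j$ along $\frac i8+[0,\frac18]$ and $T_{j+1}$ along $[0,\frac18]$, and glue the two slits crosswise. We obtain a chain of tori, which is a translation surface $q$ of genus $g$. Consecutive tori are separated by curves $c_j$ of length $1/4$. Every saddle connection, and hence every essential curve, has length at least $1/8$.

We claim that each essential simple curve $\gamma$ is crossed by a curve $\delta$ of uniformly bounded length, lying in at most three consecutive tori. If $\gamma$ crosses some $c_j$, this is clear. Otherwise $\gamma$ can be isotoped into some $T_j$, and it is nonperipheral in the union $Y$ of $T_j$ and its neighbors. So $\pi_1(Y)$ has no fixed point in the tree dual to $\gamma$. The diameter of $Y$ is uniformly bounded, so $\pi_1(Y)$ is generated by finitely many loops of uniformly bounded length. By Serre's lemma \cite[I.6.5]{Se}, some generator or some product of two generators has no fixed point in the tree. This is the required $\delta$.

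It follows that $I(q)\le C$. Moreover, the $\frac1{16}$-neighborhood of $\delta$ has area at most $5$, and every curve homotopic to $\gamma$ has length at least $1/8$ inside it. Thus $\Ext(\gamma)\ge1/320$, and $\sys(q)\ge1/320$ by \eqref{eq: maskit}.

The slits in $T_j$ lie in a set of diameter less than $1/4$. So $T_j$ contains a cylinder of circumference $1$ and area $3/4$, in direction $\pi j/g$, which avoids them. Given $\theta$, one of these cylinders makes an angle of at most $\pi/2g$ with the vertical on $r_\theta q$. At time $t=\log g$ its squared circumference is at most $g(\pi/2g)^2+1/g$, so its modulus is at least $g/5$. Now apply \eqref{eq: cylinder} and \eqref{eq: maskit}.
\qed

\section{From invariant measures to bounded geodesics}

In this section $\lambda$ denotes the uniform probability measure on $[0,2\pi)$.

\medskip

{\bf Proof of Theorem \ref{thm: universal}.}
Let $L\df\lceil8/\delta\rceil\ge9$, and put
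$$W\df\{x\in X:g_jx\notin E^+\text{ for }j=0,1,\dots,L\}.$$
Then $\mu(W)\ge1-(L+1)\mu(E^+)$.

\begin{claim}\label{claim: core}
There is a rotation-invariant Borel set $V$ with $\mu(V)\ge1-30\mu(E^+)/\delta$ such that for every $x\in V$,
$$\lambda\{\theta:r_\theta x\in W\text{ and }g_Lr_\theta x\in V\}\ge1/3 .$$
\end{claim}

The element $T\df r_{\pi/2}g_L$ reverses a geodesic segment of length $L$: we have $g_jT=r_{\pi/2}g_{L-j}$ and $T^2=r_\pi$. In particular $TW=W$. Let $V_0=X$, and define inductively
$$
W_k\df W\cap V_k\cap T^{-1}V_k,\qquad
V_{k+1}\df\big\{x:\lambda\{\theta:r_\theta x\in W_k\}\ge1/3\big\}.
$$
The sets $V_k$ are rotation-invariant and decreasing, and $TW_k=W_k$. Their intersection $V$ satisfies the displayed inequality of the claim, by monotone convergence.

Put $A_k=W_k\sm V_{k+1}$. Averaging over rotations gives $\mu(A_k)\le\frac13\mu(V_k\sm V_{k+1})$. Since $W_k\sm W_{k+1}\subset A_k\cup T^{-1}A_k$, summing over $k$ yields
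$$\mu(V)\ge\mu\Big(\bigcap_kW_k\Big)\ge\mu(W)-\tfrac23\big(1-\mu(V)\big).$$
Hence $1-\mu(V)\le3(L+1)\mu(E^+)\le30\mu(E^+)/\delta$, and the claim is proved.

\medskip

Now fix $x\in X$. Associate to $A\in G$ the point $A^{-1}i$ of the upper half-plane $\HH$, with its metric of curvature $-1$. The rotation-invariant sets $V$ and $E^+$ determine subsets
$$\widehat V\df\{A^{-1}i:Ax\in V\},\qquad \widehat E\df\{A^{-1}i:Ax\in E^+\}$$
of $\HH$. The path $t\mapsto g_tr_\theta$ corresponds to the unit-speed ray from $i$ to the boundary point $\tan\theta$. The distance from $A^{-1}i$ to $A'^{-1}i$ is $2\log\|A'A^{-1}\|$, and $2\log100>9$. Therefore
\begin{equation}\label{eq: safe}
\text{if $A^{-1}i$ is within distance $9$ of $\HH\sm\widehat E$, then }Ax\notin E .
\end{equation}

Call a geodesic segment of length $L$ {\em clear} if its $L+1$ integer points lie outside $\widehat E$. By Claim \ref{claim: core}, at each point of $\widehat V$ at least a third of the directions lead along a clear segment to another point of $\widehat V$. For $z=u+iv\in\HH$ put $J(z)\df[u-5v,u+5v]$.

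\begin{claim}\label{claim: tree}
For each $z_0\in\widehat V$ there is a set $Z\subset J(z_0)$, of Hausdorff dimension at least $1-\delta$, such that for all $s\in Z$ and $0<y\le\im z_0$ the point $s+iy$ is within distance $5.7$ of $\HH\sm\widehat E$.
\end{claim}

Let $z=u+iv\in\widehat V$. The ray leaving $z$ at angle $\varphi$ to the downward vertical ends at $u+v\tau$, where $\tau=\tan(\varphi/2)$. Its point at distance $t$ from $z$ is
$$p=u+v\,\frac{\tau+ie^{-t}}{1-i\tau e^{-t}} .$$
A direct computation shows that for $|\tau|\le4$ and $t\ge0$,
\begin{equation}\label{eq: ray}
e^{-t}v\le\im p\le17e^{-t}v,\qquad|\re p-(u+v\tau)|\le4\im p .
\end{equation}

Discard the directions with $|\varphi|>5\pi/6$. At least a sixth of all directions remain which lead along a clear segment to $\widehat V$. The corresponding values of $\tau$ lie in $[-4,4]$ and form a set of Lebesgue measure at least $\pi/6>1/2$. So we can choose
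$$N\df\lceil e^L/1600\rceil$$
of them which are $400e^{-L}$-separated. Call the endpoints of these $N$ clear segments the {\em children} of $z$.

By \eqref{eq: ray}, for a child $z'$ every point of $J(z')$ is within $9\im z'\le153e^{-L}v$ of $u+v\tau$. So the intervals $J(z')$ lie in $J(z)$, and they are separated by gaps of at least $94e^{-L}v$.

Iterate this from $z_0$, and let $Z$ be the resulting Cantor set. Each interval has $N$ children, and the gaps in generation $k$ are at least $94e^{-kL}\im z_0$. By the mass distribution principle \cite[Example 4.6]{Fa},
$$\dim Z\ge\frac{\log N}{L}\ge1-\frac8L\ge1-\delta .$$

Let $s\in Z$ correspond to the line of descent $z_0,z_1,\dots$, and choose $k$ with $\im z_{k+1}\le y\le\im z_k$. The segment from $z_k$ to $z_{k+1}$ contains a point $p$ with $\im p=y$. By \eqref{eq: ray},
$$|\re p-s|\le4y+9\im z_{k+1}\le13y .$$
So $s+iy$ is within $2\arsinh(13/2)<5.2$ of $p$. Since the segment is clear, $p$ is within $1/2$ of $\HH\sm\widehat E$. This proves the claim.

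\medskip

To prove (i), let $x\in V$ and take $z_0=i$. For $s\in Z$ the distance from $i$ to $s+i$ is at most $2\arsinh(5/2)<3.3$. The rays from these two points to $s$ stay within this distance of each other. By \eqref{eq: safe}, $g_tr_\theta x\notin E$ for all $t\ge0$ whenever $\tan\theta\in Z$. This gives (i).

For (ii), we may assume $30\mu(E^+)<1$. Take $\delta\in(30\mu(E^+),1)$, so that $\mu(V)>0$. The flow $g_t$ is ergodic by the Mautner phenomenon. Hence for almost every $x$ and almost every $\theta$, we have $g_tr_\theta x\in V$ for arbitrarily large $t$. For such $x$ the set $\widehat V$ accumulates at every point of $\R$, so every interval contains $J(z_0)$ for some $z_0\in\widehat V$. For $s$ in the corresponding set $Z$, the ray from $i$ to $s$ is asymptotic to the vertical line over $s$. By \eqref{eq: safe} the associated trajectory eventually avoids $E$. Letting $\delta$ decrease to $30\mu(E^+)$ along a sequence gives (ii).

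For the last assertion, take compact sets $K\subset X$ with $\mu(K)\to1$. Apply (ii) to $E=X\sm\BB K$ and to the open set $E^+=\BB E$, which is disjoint from $K$.
\qed

\medskip

{\bf Proof of Corollary \ref{cor: typical}.}
It is enough to treat a countable dense set of $\vre$. For (ii), let $E$ and $E^+$ be the sets of surfaces having a saddle connection shorter than $\vre$ and $100\vre$ respectively. Then $\mu(E^+)\le10^4c(\mu)\vre^2$, and Theorem \ref{thm: universal}(ii) applies.

For (i) we need the following estimate.

\begin{claim}\label{claim: measure}
For every $G$-invariant probability measure $\mu$ on $\QQ$ and every $M>0$,
$$\mu\{q:I(q)>M\}\le64\,\xi/M .$$
\end{claim}

We may assume $M\ge1$. First note that for any $\gamma$, any $q$ and any $a>0$,
\begin{equation}\label{eq: rotation}
\lambda\{\theta:x(\gamma,r_\theta q)\le a\,\ell(\gamma,q)\}\le4a ,
\end{equation}
and likewise for $y$. Indeed, $x(\gamma,r_\theta q)/\ell(\gamma,q)$ is a weighted average of terms $|\cos(\theta+\theta_j)|$. If it is at most $a$, then terms of total weight at least $1/2$ are at most $2a$. Each term is that small with probability at most $2a$, so Markov's inequality gives \eqref{eq: rotation}.

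Consider the following counting functions on $\QQ$:
\begin{align*}
N_0(q)&\df\#\{\gamma:I(\gamma,q)>M\},\\
N_1(q)&\df\#\{\gamma:I(\gamma,q)>M,\ x(\gamma,q)>\ell(\gamma,q)/8\},\\
N_2(q)&\df\#\{\gamma:I(\gamma,q)>1,\ y(\gamma,q)\le8\ell(\gamma,q)/M\}.
\end{align*}
Rotations preserve $\mu$, $\ell$ and $I$. So \eqref{eq: rotation} and \eqref{eq: few} give
$$\int N_0\,d\mu\le2\int N_1\,d\mu,\qquad\int N_2\,d\mu\le32\,\xi/M .$$
Let $t=\log M$. A curve counted by $N_1(q)$ is still isolated on $g_tq$, by \eqref{eq: lipschitz}, and it satisfies
$$y(\gamma,g_tq)\le e^{-t/2}\ell(\gamma,q)\le8e^{-t}\ell(\gamma,g_tq).$$
Hence $N_1(q)\le N_2(g_tq)$. Since $g_t$ preserves $\mu$, the claim follows.

\medskip

We may assume $\xi\vre\le1/4$. Put $M=1/(2\vre)\ge2\xi$, and apply Theorem \ref{thm: universal}(ii) with
$$E=\{I>M\},\qquad E^+=\{I>10^{-4}M\}.$$
We have $\BB E\subset E^+$ by \eqref{eq: lipschitz}, and $30\mu(E^+)\le C\xi\vre$ by Claim \ref{claim: measure}. Outside $E$ we have $\sys\ge\vre$, by Proposition \ref{prop: compare}(i).
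\qed

\section{Application to rational billiards}

The unfolding of $\PP$ is a translation surface of genus $g\ge1$ made of at most $2N$ copies of $\PP$; see \cite{KMS}. Puncture it at all the $n$ points which come from vertices. It has a triangulation with these points as vertices and at most $2N(k-2)$ triangles. The number of triangles equals $4g-4+2n$, so
$$1\le\xi\le2\nu .$$
Rescale the surface to have area one and call it $q$. We label directions so that $b^\theta_t$ is the vertical flow on $r_\theta q$.

\medskip

{\bf Proof of Corollary \ref{cor: billiards}.}
By Theorem \ref{thm: precise}(iii), it suffices to verify both properties for each $\theta$ which admits a $T\ge0$ with
\begin{equation}\label{eq: tail}
I(g_tr_\theta q)\le M\qquad\text{for all }t\ge T .
\end{equation}

Suppose that a cylinder makes an angle $\varphi<w/(2ML)$ with the vertical on $r_\theta q$. Its modulus at time $t$ is
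$$\frac{w}{L\,(e^t\sin^2\varphi+e^{-t}\cos^2\varphi)} .$$
By \eqref{eq: cylinder} and \eqref{eq: tail} this stays bounded, so $\varphi\ne0$. When $e^t=\cot\varphi$ the modulus is at least $w/(2L\varphi)>M$. Therefore $\cot\varphi<e^T$. On the other hand $wL\le1$, so $\varphi<L^{-2}$. Hence $L$ is bounded in terms of $T$, which leaves finitely many cylinders. This proves (i).

For (ii) we follow \cite[\S4]{KW}. By \eqref{eq: tail} and Proposition \ref{prop: compare}(ii), after time $T$ all saddle connections have length at least $\vre\df\frac12(3M)^{-\xi}$. Put $c=\vre^2/4$, and suppose that $d(p,b^\theta_tp)<c/t$ for some large $t$.

Close up the trajectory from $p$ to $b_t^\theta p$ by a path of length less than $c/t$. The filled-in surface is nonpositively curved, so the trajectory is shortest in its homotopy class with fixed endpoints. The loop is therefore homotopically nontrivial on that surface.

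Define $t_0$ by $e^{t_0/2}=t/\sqrt c$; for large $t$ we have $t_0\ge T$. On $g_{t_0}r_\theta q$ the loop has length less than $2\sqrt c=\vre$. Its free homotopy class has a shortest representative made of saddle connections, and each of these is shorter than $\vre$. This is a contradiction, so $\liminf_{t\to\infty}t\cdot d(p,b^\theta_tp)\ge c$.

Undoing the rescaling multiplies this bound by the area of the unfolding, which is at least $\area(\PP)$. Since $c\ge M^{-C\nu}$, this proves (ii).
\qed

\begin{thebibliography}{BLPS}

\bibitem[Ag]{Ag} A. Aggarwal, {\em Large genus asymptotics for Siegel--Veech constants}, Geom. Funct. Anal. {\bf 29} (2019), 1295--1324.

\bibitem[BJST]{BJST} I. Benjamini, J. Jonasson, O. Schramm and J. Tykesson, {\em Visibility to infinity in the hyperbolic plane, despite obstacles}, ALEA {\bf 6} (2009), 323--342.

\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, {\em Group-invariant percolation on graphs}, Geom. Funct. Anal. {\bf 9} (1999), 29--66.

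\bibitem[BZ]{BZ} Yu. Burago and V. Zalgaller, {\em Geometric inequalities}, Springer, 1988.

\bibitem[Bu]{Bu} P. Buser, {\em Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CCM]{CCM} J. Chaika, Y. Cheung and H. Masur, {\em Winning games for bounded geodesics in moduli spaces of quadratic differentials}, J. Mod. Dyn. {\bf 7} (2013), 395--427.

\bibitem[Do]{Do} B. Dozier, {\em Convergence of Siegel--Veech constants}, arXiv:1701.00175.

\bibitem[DLR]{DLR} M. Duchin, C. Leininger and K. Rafi, {\em Length spectra and degeneration of flat metrics}, Invent. Math. {\bf 182} (2010), 231--277.

\bibitem[EM]{EM} A. Eskin and H. Masur, {\em Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems {\bf 21} (2001), 443--478.

\bibitem[Fa]{Fa} K. Falconer, {\em Fractal geometry}, Wiley, 1990.

\bibitem[H\"a]{Ha} O. H\"aggstr\"om, {\em Infinite clusters in dependent automorphism invariant percolation on trees}, Ann. Probab. {\bf 25} (1997), 1423--1436.

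\bibitem[KMS]{KMS} S. Kerckhoff, H. Masur and J. Smillie, {\em Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. {\bf 124} (1986), 293--311.

\bibitem[KM]{KM} D. Kleinbock and G. A. Margulis, {\em Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. {\bf 171} (1996), 141--172.

\bibitem[KW]{KW} D. Kleinbock and B. Weiss, {\em Bounded geodesics in moduli space}, Int. Math. Res. Not. (2004), 1551--1560; arXiv:math/0304029.

\bibitem[Ma]{Ma} B. Maskit, {\em Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 10} (1985), 381--386.

\bibitem[Mil]{Mil} J. S. Miller, {\em Two notes on subshifts}, Proc. Amer. Math. Soc. {\bf 140} (2012), 1617--1622.

\bibitem[Min]{Min} Y. Minsky, {\em Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. {\bf 35} (1992), 151--217.

\bibitem[MW]{MW} Y. Minsky and B. Weiss, {\em Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. {\bf 552} (2002), 131--177.

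\bibitem[PS]{PS} Y. Peres and W. Schlag, {\em Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. {\bf 42} (2010), 295--300.

\bibitem[Ra]{Ra} K. Rafi, {\em A characterization of short curves of a Teichm\"uller geodesic}, Geom. Topol. {\bf 9} (2005), 179--202.

\bibitem[Se]{Se} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem[Th]{Th} C. Th\"ale, {\em Hausdorff dimension of visibility sets for well-behaved continuum percolation in the hyperbolic plane}, arXiv:1106.0200.

\bibitem[Ve]{Ve} W. A. Veech, {\em Siegel measures}, Ann. of Math. {\bf 148} (1998), 895--944.

\bibitem[Vo]{Vo} Ya. Vorobets, {\em Periodic geodesics on generic translation surfaces}, Contemp. Math. {\bf 385} (2005), 205--258.

\end{thebibliography}

\end{document}
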